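\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Multiple Description Coding When the Decoders Learn the Past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Descriptions of a source that are individually optimal are, as a rule, not jointly optimal. For two descriptions of a memoryless Gaussian source, this penalty is known to disappear when past source symbols are fed forward to the decoders. For discrete sources, only a two-description inner bound has been available. This paper treats any number of descriptions. It is first shown that, with feedforward, every set of descriptions can perform as well as a prefix of the same total rate of one embedded bit stream. This gives a single-letter rate-distortion region under symmetric distortion constraints for every finite memoryless source and, with unit delay, every finite irreducible Markov source. Under Hamming distortion, and for Gauss-Markov sources under squared error, no symmetry is needed: all sets of descriptions attain the distortion-rate function at once. Next, the two-description problem is solved for arbitrary side distortion measures when the central decoder is lossless, and an example shows that the cut-set bound is not always tight. Finally, the results are extended to noisy broadcast channels with receiver side information.
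\end{abstract}

\begin{IEEEkeywords}
Multiple descriptions, feedforward, successive refinement, Markov sources, joint source-channel coding.
\end{IEEEkeywords}

\section{Introduction}

Suppose that a station located upstream on a river has measured a sequence $X^n=(X_1,\ldots,X_n)$ which a plant downstream will experience later. The station sends $L$ packets, or \emph{descriptions}, of rates $R_1,\ldots,R_L$ bits per source symbol. Only a subset $S$ of them arrives, and the station does not know which. At time $i$ the plant has to act on an estimate of $X_i$. By then it has experienced the earlier values, so the estimate may depend on $X^{i-\Delta}$, for some delay $\Delta\ge1$, as well as on the packets received. Side information of this kind is called \emph{feedforward}.

The packets in $S$ have total rate $R_S=\sum_{l\in S}R_l$. The plant therefore cannot beat the distortion $D(R_S)$ of the best code designed for that rate alone. We ask how closely this limit can be approached for all $2^L-1$ subsets by a single code.

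\subsection{Preliminaries and Related Work}

The problem is well understood if the packets always arrive in a fixed order. We will use the following result on successive refinement.

\begin{lem}[\cite{EC,Rimoldi}]\label{lem:sr}
Let the source be independent and identically distributed (i.i.d.), let all alphabets be finite, and fix a test channel $p(z_1,\ldots,z_J|x)$, distortion measures $d_1,\ldots,d_J$ and $\epsilon>0$. For all large $n$, $X^n$ can be encoded into $J$ binary strings of fixed lengths, called layers, with the following property. For each $j$, the first $j$ layers have at most $n(I(X;Z_1\cdots Z_j)+\epsilon)$ bits in total, and they determine a reconstruction with expected per-symbol distortion at most $\E[d_j(X,Z_j)]+\epsilon$.
\end{lem}

When any subset may arrive and there is no feedforward, we have the classical multiple description problem. The standard inner bounds for two descriptions are those of \cite{EGC,ZB}, and the Gaussian case was solved in \cite{Ozarow}. For many descriptions with symmetric distortion constraints, bounds and partial solutions are given in \cite{TMD,SSC}. A penalty relative to $D(R_S)$ is in general unavoidable. For instance, let two descriptions of rate $1/2$ jointly determine a sequence of fair bits. The least Hamming distortion that both can guarantee individually is $(\sqrt2-1)/2\approx0.207$ \cite{BZ}, while $D(1/2)\approx0.110$.

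Feedforward was studied for a single description in \cite{WM,MW,Pradhan}. It does not change the rate-distortion function of a memoryless source. Pradhan \cite{Pradhan} found that it does help with two descriptions: for an i.i.d.\ Gaussian source, a linear scheme removes the penalty altogether. For discrete memoryless sources, Venkataramanan and Pradhan \cite{VP} derived a two-description inner bound by block-Markov superposition coding, and showed that it can exceed the optimal region without feedforward. To our knowledge, the optimal region with feedforward has remained open for discrete sources, and for $L\ge3$ it has been open in the Gaussian case too. The model is distinct from that of \cite{OEZ}, in which the decoder sends feedback to the encoder.

\subsection{Contributions}

The model is defined in Sec.~\ref{sec:model}. Our results are the following.
\begin{itemize}
\item For every stationary source, delay and number of descriptions, any embedded code can be converted into a multiple description code with no asymptotic loss. Under symmetric distortion constraints this is optimal, and it gives a single-letter region for memoryless sources and, with unit delay, for Markov sources (Sec.~\ref{sec:many}).
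\item For two descriptions with arbitrary distortion measures, we give an inner bound that is tight if the central decoder is lossless or if a side decoder recovers a function of the source. We also show that the cut-set bound is not always achievable (Sec.~\ref{sec:two}).
\item For noisy broadcast channels with receiver side information, we give an inner bound that is tight in the degraded case (Sec.~\ref{sec:noisy}).
\item For arbitrary rates and distortion levels, we find the complete region for finite Markov sources with Hamming distortion, for Gauss-Markov sources, and for Gaussian source broadcasting at any bandwidth ratio. In each case all decoders attain their point-to-point limits simultaneously (Sec.~\ref{sec:ex}).
\end{itemize}

\section{System Model}\label{sec:model}

The source $\{X_i\}_{i\in\mathbb Z}$ is stationary with alphabet $\mathcal X$. For every nonempty $S\subseteq[1,L]$ there is a decoder, with reconstruction alphabet $\mathcal Z_S$ and distortion measure $d_S:\mathcal X\times\mathcal Z_S\to[0,\infty)$. Alphabets are finite unless we say otherwise. A code of length $n$ consists of an encoder, which maps $X^n$ to descriptions $M_l\in[1,N_l]$ for $l\in[1,L]$, and of decoding functions
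\begin{equation}
Z_{S,i}=g_{S,i}(M_S,X^{i-\Delta}),\qquad M_S=(M_l)_{l\in S}.
\end{equation}
A tuple of rates $(R_l)$ and distortions $(D_S)$ is \emph{achievable} if, for every $\epsilon>0$, some code satisfies $\log N_l\le n(R_l+\epsilon)$ for all $l$ and
\begin{equation}\label{eq:dist}
\frac1n\sum_{i=1}^n\E[d_S(X_i,Z_{S,i})]\le D_S+\epsilon\quad\text{for all }S.
\end{equation}
The achievable tuples form the \emph{rate-distortion region} $\mathcal R_\Delta$, which is convex by time sharing. The constraints are \emph{symmetric} if $\mathcal Z_S$, $d_S$ and $D_S$ depend only on $k=|S|$, in which case we write $d_k$ and $D_k$. The rates need not be equal.

In an \emph{embedded code}, the encoder outputs one binary string. Decoder $S$ reads only its first $\lfloor n(R_S+\epsilon)\rfloor$ bits, and it again has $X^{i-\Delta}$ at time $i$. Let $\mathcal E_\Delta$ be the set of tuples for which, for every $\epsilon>0$, an embedded code satisfies (\ref{eq:dist}). In both definitions $n$ may be taken arbitrarily large, by repeating the code on consecutive blocks and, in the embedded case, interleaving the strings bit by bit.

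Our single-letter results concern two \emph{basic models}. In the first, the source is i.i.d., the delay is arbitrary, and we let $C_i$ be a constant. In the second, the source is an irreducible Markov chain with stationary distribution $\pi$, the delay is $\Delta=1$, and $C_i=X_{i-1}$. We write $(C,X)$ for a pair distributed as $(C_i,X_i)$. The following cut-set bound is proved in Appendix~\ref{app:conv}.

\begin{lem}\label{lem:cut}
In either basic model, for every achievable tuple there is a test channel $p((z_S)_S|x,c)$ such that, for all $S$,
\begin{equation}\label{eq:cut}
R_S\ge I\big(X;(Z_T)_{T\subseteq S}\,\big|\,C\big),\qquad \E[d_S(X,Z_S)]\le D_S.
\end{equation}
\end{lem}

Our schemes act on $B$ blocks of $n$ symbols each. In describing them, we assume that at the start of a block the decoders know all earlier blocks. This is true for $\Delta=1$. For $\Delta>1$ it is ensured by taking $n\ge\Delta$ and running the scheme separately on the odd and on the even blocks.

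\emph{Notation}: Logarithms are binary, $[a,b]$ is an interval of integers, and $x^i=(x_1,\ldots,x_i)$ is empty for $i\le0$. The $b$th source block is $x(b)$. Rounding of codebook sizes is ignored. Typicality and the covering and packing lemmas are as in \cite{EK}. Typicality parameters are always chosen small relative to the rate slack $\delta$, and increasing from one encoding or decoding step to the next.

\section{Any Number of Descriptions}\label{sec:many}

\subsection{Reduction to Embedded Coding}

\begin{prop}\label{prop:red}
For every stationary source, on arbitrary alphabets, and all $L$ and $\Delta$,
\begin{equation}
\mathcal E_\Delta\subseteq\mathcal R_\Delta .
\end{equation}
A tuple with symmetric constraints belongs to $\mathcal R_\Delta$ if and only if it belongs to $\mathcal E_\Delta$.
\end{prop}

The inclusion is proved in Sec.~\ref{sub:red}, and the converse in Appendix~\ref{app:conv}.

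\begin{rem}
Priority encoding transmission \cite{PET} also builds descriptions from an embedded stream. There, a layer of rate $\rho_k$ that must survive in any $k$ descriptions costs $\rho_k/k$ per description. Layers of equal rate $\rho$ thus cost $\rho(1+\frac12+\cdots+\frac1L)$ per description. With feedforward the cost is $\rho$.
\end{rem}

\begin{rem}
The scheme below codes together layers taken from different blocks. Diagonal arrangements are familiar from streaming codes \cite{MS}, and were applied to refinement layers in \cite{EKT}. Here the arrangement ensures that the layers a decoder cannot afford always come from blocks it has already seen. It can then recompute those layers and cancel them.
\end{rem}

\subsection{Proof of Achievability for Proposition \ref{prop:red}}\label{sub:red}

\begin{IEEEproof}
Fix $\epsilon>0$ and an embedded code of length $n$ satisfying (\ref{eq:dist}). Put
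\begin{equation}
m=\lceil\epsilon n\rceil,\qquad k_l=\lceil n(R_l+\epsilon)/m\rceil,\qquad N=\sum_{l=1}^Lk_l .
\end{equation}
Since $k_l\le R_l/\epsilon+2$, we may take $n$ so large that $2^m\ge N$ and $m\le2\epsilon n$. Choose disjoint subsets $\mathcal A_1,\ldots,\mathcal A_L$ of the field $\mathbb F_{2^m}$ with $|\mathcal A_l|=k_l$.

The \emph{encoder} applies the embedded code to each block $b\in[1,B]$. It pads or truncates the string to $Nm$ bits and reads it as field elements $s_1(b),\ldots,s_N(b)$. Set $s_j(b)=0$ for $b\notin[1,B]$. For each $t\in[1,B+N-1]$, it forms the polynomial
\begin{equation}\label{eq:poly}
P_t(u)=s_1(t)+s_2(t-1)\,u+\cdots+s_N(t-N+1)\,u^{N-1}.
\end{equation}
Description $l$ lists the values $P_t(\alpha)$ for all $t$ and all $\alpha\in\mathcal A_l$. Its rate is
\begin{equation}
\frac{(B+N-1)k_lm}{Bn}\le\frac{B+N-1}{B}(R_l+3\epsilon),
\end{equation}
which is at most $R_l+4\epsilon$ for large $B$.

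\emph{Decoder} $S$ knows each polynomial at $k=\sum_{l\in S}k_l$ distinct points. Consider the start of block $b$, and let $t\in[b,b+k-1]$. For $j>k$, the coefficient $s_j(t-j+1)$ in (\ref{eq:poly}) has block index $t-j+1\le b-1$. It is therefore either zero or computable by applying the embedded encoder to a block that has been fed forward. The decoder subtracts all these terms. What remains has degree less than $k$, so it is determined by the $k$ known values. Its coefficient of $u^{t-b}$ is $s_{t-b+1}(b)$.

As $t$ ranges over $[b,b+k-1]$, the decoder obtains $s_1(b),\ldots,s_k(b)$ without error, before it has to produce any output for block $b$. These are the first $km\ge n(R_S+\epsilon)$ bits of the embedded string. It then runs the embedded decoder on block $b$. By stationarity, (\ref{eq:dist}) holds in every block.
\end{IEEEproof}

\begin{rem}\label{rem:one}
Reference \cite{VP} also considers two descriptions with feedforward to only one side decoder. If the embedded code uses no feedforward, as in Lemma~\ref{lem:sr}, this restriction costs nothing. Let the string have $n_1+n_2$ bits. For $b\in[1,B+1]$, description 2 carries the first $n_2$ bits of block $b$. Description 1 carries the modulo-2 sum of the first $n_1$ bits of block $b$ and the last $n_1$ bits of block $b-1$, with out-of-range strings set to zero. Decoder $\{1\}$ cancels the second summand by feedforward. Decoder $\{1,2\}$ needs no feedforward, since it can solve for the strings in the order $b=B,\ldots,1$.
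\end{rem}

\subsection{Symmetric Distortion Constraints}

\begin{prop}\label{prop:sym}
Consider either basic model with symmetric constraints, and number the descriptions so that $R_1\le\cdots\le R_L$. A tuple is achievable if and only if there is a test channel $p(z_1,\ldots,z_L|x,c)$ such that, for all $k\in[1,L]$,
\begin{equation}\label{eq:sym}
R_1+\cdots+R_k\ge I(X;Z_1\cdots Z_k|C),\qquad\E[d_k(X,Z_k)]\le D_k.
\end{equation}
\end{prop}

The converse is in Appendix~\ref{app:conv}.

\begin{rem}
For an i.i.d.\ source, the least common rate per description is thus
\begin{equation}
\min\ \max_{1\le k\le L}\ \frac1kI(X;Z_1\cdots Z_k),
\end{equation}
where the minimum is over test channels that meet the distortion constraints. The source need not be successively refinable, and the measures $d_k$ may be unrelated.
\end{rem}

\subsection{Proof of Achievability for Proposition \ref{prop:sym}}

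We first extend Lemma~\ref{lem:sr} to Markov sources. We do so by the technique of Simeone and Permuter \cite{SP}, in which symbols are sorted by a context that the decoder learns just in time.

\begin{lem}\label{lem:ctx}
In either basic model, Lemma~\ref{lem:sr} holds for test channels $p(z_1,\ldots,z_J|x,c)$, with $I(X;Z_1\cdots Z_j|C)$ in place of $I(X;Z_1\cdots Z_j)$, if the decoders may use feedforward.
\end{lem}

\begin{IEEEproof}
Only the Markov case needs proof. Let $X_1\sim\pi$ and $\xi_{a,r}\sim p_{X|C}(\cdot|a)$, for $a\in\mathcal X$ and $r\ge1$, be independent. We may generate the chain by setting $X_i=\xi_{a,r}$ when $X_{i-1}$ is the $r$th occurrence of $a$ in $X_1,X_2,\ldots$. Put $n_a=\lfloor n(1-\epsilon)\pi(a)\rfloor$. Let $\mathcal G$ be the event that each $a$ occurs at least $n_a$ times in $X^{n-1}$. The ergodic theorem gives $\Pr[\mathcal G]\to1$.

On $\mathcal G$, the encoder extracts $\xi_{a,1},\ldots,\xi_{a,n_a}$ from $X^n$ for each $a$. It applies to this i.i.d.\ sequence the code of Lemma~\ref{lem:sr} for the test channel $p(z_1,\ldots,z_J|x,a)$. Off $\mathcal G$, it outputs arbitrary strings of the same lengths. Layer $j$ is the concatenation over $a$ of the $j$th layers. The first $j$ layers then have at most $n(I(X;Z_1\cdots Z_j|C)+\epsilon)$ bits.

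At time $i\ge2$, a decoder reads the pair $(a,r)$ from $X^{i-1}$. It outputs its reconstruction of $\xi_{a,r}$ if $r\le n_a$. At all other times its output is arbitrary. Since distortions are nonnegative, its expected per-symbol distortion is at most
\[
\E[d_j(X,Z_j)]+\epsilon+\big(\epsilon+|\mathcal X|/n+\Pr[\mathcal G^c]\big)\max d_j .
\]
As $\epsilon$ is arbitrary, the lemma follows.
\end{IEEEproof}

Now assume (\ref{eq:sym}), and write the $L$ layers of Lemma~\ref{lem:ctx} one after another. Every $S$ of size $k$ has $R_S\ge R_1+\cdots+R_k$, so its prefix contains the first $k$ layers. The tuple is therefore in $\mathcal E_\Delta$, and it is achievable by Proposition~\ref{prop:red}.\hfill\IEEEQED

\section{Two Descriptions with Arbitrary Distortion Measures}\label{sec:two}

We now let $L=2$ and drop the symmetry assumption. The side decoders $\{1\}$, $\{2\}$ and the central decoder $\{1,2\}$ are indexed by $1$, $2$ and $0$. A decoder is said to \emph{recover} $f(X)$ if its distortion measure is the indicator of $z\ne f(x)$ and its distortion level is zero.

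\begin{prop}\label{prop:two}
For an i.i.d.\ source and any delay, a tuple is achievable if
\begin{align}
R_l&\ge I(X;WZ_l),\quad l=1,2,\label{eq:two1}\\
R_1+R_2&\ge I(X;WZ_1Z_2)+\max\{I(X;Z_0|WZ_1Z_2),\,I(Z_1;Z_2|W)\}\label{eq:two2}
\end{align}
for some $p(w,z_0,z_1,z_2|x)$ with $\E[d_j(X,Z_j)]\le D_j$ for $j=0,1,2$. If the central decoder recovers $X$, or if a side decoder recovers a function of $X$, these tuples form the whole region, and the region equals the cut-set bound (\ref{eq:cut}).
\end{prop}

Achievability is proved in Sec.~\ref{sub:two}, and the converse in Appendix~\ref{app:conv}.

\begin{rem}
With a lossless central decoder, the conditions reduce to
\begin{equation}
R_1\ge R^{(1)}(D_1),\qquad R_2\ge R^{(2)}(D_2),\qquad R_1+R_2\ge H(X),
\end{equation}
where $R^{(l)}$ is the ordinary rate-distortion function for $d_l$.
\end{rem}

\begin{rem}
The sum rate in the Zhang--Berger bound \cite{ZB} is $I(X;W)+I(X;WZ_1Z_2)$ plus the \emph{sum} of the two terms inside the maximum in (\ref{eq:two2}). Our proof combines two devices. The first comes from \cite{VP}: a side decoder uses feedforward, and the correlation between the side codewords, to learn part of the next common index. The second adds the central decoder's index for one block to the descriptions of the next block. The side decoders remove it by feedforward, and the central decoder reads it by backward decoding \cite{WvdM}.
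\end{rem}

In view of these results, one might expect feedforward always to achieve (\ref{eq:cut}). It does not.

\begin{prop}\label{prop:gap}
Let the source be i.i.d.\ with $X=(G,F)$, where $G$ is uniform on the six two-element subsets of $\mathbb Z_4$ and $F\in\{0,1\}$ is an independent fair bit. Let $\mathcal Z_1=\mathcal Z_2=\mathbb Z_4$ and $\mathcal Z_0=\{0,1\}$. Let $d_1,d_2,d_0$ be the indicators of $z_1\notin G$, $z_2-F\notin G$ and $z_0\ne F$. Then the tuple $R_1=R_2=1$, $D_0=D_1=D_2=0$ satisfies (\ref{eq:cut}), but is not achievable for any delay.
\end{prop}

The proof is in Appendix~\ref{app:gap}.

\subsection{Proof of Achievability for Proposition \ref{prop:two}}\label{sub:two}

\begin{IEEEproof}
Write $a=I(X;W)$, $a_l=I(X;Z_l|W)$, $c=I(Z_1;Z_2|XW)$ and $I_0=I(X;WZ_0Z_1Z_2)$. We have
\begin{equation}\label{eq:id}
a_1+a_2+c=I(X;Z_1Z_2|W)+I(Z_1;Z_2|W).
\end{equation}
Hence (\ref{eq:two1})--(\ref{eq:two2}) say that $R_l\ge a+a_l$, $R_1+R_2\ge a+a_1+a_2+c$ and $R_1+R_2\ge I_0$. Without the last inequality, the region has the corner $(a+a_1,\,a_2+\max\{a,c\})$ and the corner obtained by exchanging the descriptions. Any admissible pair is a convex combination of these corners plus a nonnegative vector, and the two corners have the same sum rate. By time sharing and symmetry, we may thus assume that
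\begin{equation}\label{eq:corner}
R_1\ge a+a_1,\qquad R_2\ge a_2+\max\{a,c\},\qquad R_1+R_2\ge I_0.
\end{equation}

\emph{Codebooks.} Fix $\delta>0$, and put $e=\min\{a,c\}$, $e'=\max\{e-2\delta,0\}$ and
\[
r_1=a_1+e+\delta,\qquad r_2=a_2+c-e+\delta,\qquad r_0=I(X;Z_0|WZ_1Z_2)+\delta .
\]
Independently for each block, draw the following codewords symbol by symbol.
\begin{itemize}
\item Draw $w^n(t)$ from $p(w)$. The index $t=(t',v)$ has rate $a+\delta$, and its part $v$ has rate $e'$.
\item Given $w^n(t)$, draw $z_1^n(t,j_1)$ from $p(z_1|w)$ and $z_2^n(t,v^+,j_2)$ from $p(z_2|w)$. The indices $j_1,v^+,j_2$ have rates $r_1,e',r_2$.
\item Given these three codewords, draw $z_0^n(t,j_1,v^+,j_2,j_0)$ from $p(z_0|w,z_1,z_2)$. The index $j_0$ has rate $r_0$.
\end{itemize}
Let $\mathcal K(v^+)$ be the set of $(t,j_1,j_2,j_0)$ whose codewords $w^n,z_1^n,z_2^n$ are jointly typical. A given tuple qualifies with probability at most $2^{-n(I(Z_1;Z_2|W)-\delta)}$. By (\ref{eq:id}), $\E|\mathcal K(v^+)|\le2^{n(I_0+5\delta)}$. Let $Q_l=2^{n(R_l+4\delta)}$. By (\ref{eq:corner}) and Markov's inequality, for each fixed $v^+$ we have $|\mathcal K(v^+)|\le Q_1Q_2$ with probability tending to one. For each block and each $v^+$, fix a map from the tuples $(t,j_1,j_2,j_0)$ to $\mathbb Z_{Q_1}\times\mathbb Z_{Q_2}$ that is injective on $\mathcal K(v^+)$ whenever this inequality holds.

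\emph{Encoder.} For each $b\in[1,B]$, choose $t(b)=(t'(b),v(b))$ so that $w^n(t(b))$ is jointly typical with $x(b)$. Let $v(B+1)$ be a constant. In block $b$, set $v^+=v(b+1)$, which is independent of that block and of its codebooks. Choose $(j_1,j_2)$, and then $j_0$, so that all the selected codewords are jointly typical with $x(b)$. Each choice is the first admissible one, or a default if there is none. Since $r_l>a_l$ and $r_1+r_2>a_1+a_2+c$, the covering and multivariate covering lemmas show that the choices succeed with probability tending to one, just as for the Zhang--Berger code \cite[Ch.~13]{EK}.

Let $\phi(b)=(\phi_1(b),\phi_2(b))$ be the image of the selected tuple under the map fixed above. It is a function of $x(b)$ and $v(b+1)$. Define
\[
J_1(b)=(t'(b),j_1(b)),\qquad J_2(b)=(t'(b),v(b+1),j_2(b)).
\]
These have rates at most $a+a_1+4\delta$ and $a_2+\max\{a,c\}+2\delta$, so we may regard $J_l(b)$ as an element of $\mathbb Z_{Q_l}$. Description $l$ consists of $v(1)$ and of
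\begin{equation}\label{eq:mask}
J_l(b)+\phi_l(b-1)\pmod{Q_l},\qquad b\in[1,B+1],
\end{equation}
where $\phi_l(0)=J_l(B+1)=0$. Its rate is $R_l+4\delta+O(1/B)$.

\emph{Side decoders.} Assume inductively that $v(b)$ and $\phi(b-1)$ are known at the start of block $b$. Decoder $l$ gets $J_l(b)$ from (\ref{eq:mask}) and outputs the codeword $z_l^n$. Decoder 2 now knows $v(b+1)$. Decoder 1 waits for $x(b)$. It then looks for the unique $v^+$ for which some $z_2^n(t(b),v^+,j_2)$ is jointly typical with $(x(b),w^n,z_1^n)$.

If $e'=0$ there is nothing to decode. Otherwise, the codewords with a wrong $v^+$ were not examined by the encoder, so given $w^n$ they are independent of $(x(b),z_1^n)$. Their total rate is at most
\[
e'+r_2=a_2+c-\delta=I(Z_2;XZ_1|W)-\delta .
\]
The packing lemma shows that decoder 1 finds $v(b+1)$ with probability tending to one. Both side decoders can then compute $\phi(b)$, which completes the induction.

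\emph{Central decoder.} It knows $v(B+1)$ and reads $\phi(B)$ from the last entries of (\ref{eq:mask}). From $v(b+1)$ and $\phi(b)$ it identifies the selected tuple within $\mathcal K(v(b+1))$. This gives $z_0^n$, $v(b)$, $J_1(b)$ and $J_2(b)$, and then (\ref{eq:mask}) gives $\phi(b-1)$. It continues in this way down to $b=1$.

For fixed $B$, the probability that any step fails tends to zero as $n\to\infty$, and so the same is true for some deterministic codebooks. If no step fails, all outputs are jointly typical with the source. Taking $B$ large and $\delta$ small completes the proof.
\end{IEEEproof}

\section{When the Channel Is Noisy}\label{sec:noisy}

Let $(X_i,Y_{1i},\ldots,Y_{Ki})$ be i.i.d. The encoder maps $X^n$ to the input $A^m$ of a discrete memoryless broadcast channel. The outputs are $V_1^m,\ldots,V_K^m$, and each marginal channel has positive capacity. Receiver $k$ computes $Z_{ki}$ from $(V_k^m,Y_k^n,X^{i-\Delta})$, and its distortion measure is $d_k(x,y_k,z)$. We call $(D_1,\ldots,D_K)$ achievable at bandwidth ratio $\kappa>0$ if, for every $\epsilon>0$, some code with $m\le n(\kappa+\epsilon)$ has expected per-symbol distortions at most $D_k+\epsilon$. The problem without feedforward is studied in \cite{RFZ,NTG}.

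\begin{prop}\label{prop:bc}
For any delay, $(D_1,\ldots,D_K)$ is achievable if there are an input distribution $p(a)$, a test channel $p(u_1,\ldots,u_J|x)$, levels $j_k\in[1,J]$ and functions $g_k$ such that, for all $k$,
\begin{equation}\label{eq:bc}
I(X;U^{j_k}|Y_k)\le\kappa I(A;V_k),\qquad\E\big[d_k\big(X,Y_k,g_k(U^{j_k},Y_k)\big)\big]\le D_k.
\end{equation}
Here $U^J-X-(Y_1,\ldots,Y_K)$ is a Markov chain. If $A-V_K-\cdots-V_1$ and $X-Y_K-\cdots-Y_1$ are Markov chains, the closure of this set, with $J=K$ and $j_k=k$, is the set of all achievable distortions.
\end{prop}

The converse is in Appendix~\ref{app:bc}.

\begin{rem}
Each receiver is subject to just one rate condition, and may spend all of $I(A;V_k)$ on the layers it wants. As in Tuncel's scheme for lossless broadcasting \cite{Tuncel}, the encoder does no binning, and the side information serves to shorten the list of candidate channel codewords.
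\end{rem}

\subsection{Proof of Achievability for Proposition \ref{prop:bc}}

\begin{IEEEproof}
Let $\kappa'=\kappa+\epsilon/2$. After mixing $p(a)$ with a small multiple of the uniform distribution, we may assume that $I(X;U^{j_k}|Y_k)<\kappa'I(A;V_k)$ for all $k$.

Draw a superposition codebook with words $u_j^n(t_1,\ldots,t_j)$, where $t_j$ has rate $I(X;U_j|U^{j-1})+\delta$. In block $b$, the encoder chooses $t_1(b),\ldots,t_J(b)$ in this order by joint typicality with $x(b)$. Let $\mathcal L_{kj}(b)$ be the set of indices $t$ for which $u_j^n(t_1(b),\ldots,t_{j-1}(b),t)$ is jointly typical with the selected lower layers and with $y_k(b)$. By the covering and conditional typicality lemmas, this list contains $t_j(b)$ with probability tending to one. The lower layers are chosen without examining layer $j$, so
\[
\E|\mathcal L_{kj}(b)|\le2^{n(I(X;U_j|U^{j-1})-I(Y_k;U_j|U^{j-1})+2\delta)}=2^{n(I(X;U_j|U^{j-1}Y_k)+2\delta)}.
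\]
By Markov's inequality, with probability tending to one, every list obeys this bound with $3\delta$ in place of $2\delta$.

The channel is used in slots $s\in[1,B+J-1]$ of length $\lfloor\kappa'n\rfloor$. Each slot has an independent codebook, drawn i.i.d.\ from $p(a)$ and indexed by all $J$-tuples of indices. In slot $s$, the encoder sends the codeword indexed by
\[
\big(t_1(s),\,t_2(s-1),\,\ldots,\,t_J(s-J+1)\big),
\]
with known constants for blocks outside $[1,B]$.

Receiver $k$ decodes the slots in increasing order, reaching slot $b+j_k-1$ at the start of block $b$. Consider a slot $s\le b+j_k-1$. For $j>j_k$, the entry $t_j(s-j+1)$ belongs to a block before $b$ and is known by feedforward. For $j\le j_k$, the lower layers of block $s-j+1$ were decoded in earlier slots, so the receiver can form $\mathcal L_{kj}(s-j+1)$. By the chain rule, at most
\[
2^{n(I(X;U^{j_k}|Y_k)+3J\delta)}
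\]
candidate codewords remain. The receiver selects the unique one that is jointly typical with its channel output.

The candidate set formed from the true earlier indices is independent of the channel codebooks. Hence, for small $\delta$, the packing lemma shows that the probability of a first error in any given slot tends to zero. If there is no error, the receiver has $t_1(b),\ldots,t_{j_k}(b)$ at the start of block $b$, and applies $g_k$ symbol by symbol. For large fixed $B$, the code makes at most $\kappa+\epsilon$ channel uses per source symbol. Letting $n\to\infty$ gives the required distortions.
\end{IEEEproof}

\section{Examples}\label{sec:ex}

In the following cases the region is explicit and no symmetry is assumed.

\subsection{Finite Sources with Hamming Distortion}

\begin{prop}\label{prop:ham}
In either basic model, let every decoder use Hamming distortion on $\mathcal X$, and let $D(R)=\min\{\Pr[X\ne Z]:I(X;Z|C)\le R\}$. For any $L$, a tuple is achievable if and only if
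\begin{equation}\label{eq:ham}
D_S\ge D(R_S)\quad\text{for all }S.
\end{equation}
\end{prop}

The proof is in Appendix~\ref{app:ham}. For a binary symmetric chain that changes state with probability $0<\theta\le1/2$, the conditions read $R_S\ge H_b(\theta)-H_b(D_S)$ for $D_S\le\theta$, where $H_b$ is the binary entropy. In the example of the introduction, feedforward thus lowers the side distortion from $0.207$ to $0.110$. By Remark~\ref{rem:one}, it is enough that one side decoder has feedforward.

\subsection{Gaussian Sources with Squared Error}

\begin{prop}\label{prop:gauss}
(a) Let $X_i=\alpha X_{i-1}+\Xi_i$ be stationary, with $|\alpha|<1$ and i.i.d.\ innovations $\Xi_i\sim\mathcal N(0,\sigma^2)$. Assume $\Delta=1$ or $\alpha=0$. For any $L$, a tuple is achievable if and only if
\begin{equation}\label{eq:gm}
D_S\ge\sigma^22^{-2R_S}\quad\text{for all }S.
\end{equation}
(b) In the model of Sec.~\ref{sec:noisy}, let $(X,Y_1,\ldots,Y_K)$ be zero-mean jointly Gaussian with $\sigma_k^2=\mathrm{Var}(X|Y_k)>0$. Let the channel be a power-constrained additive white Gaussian noise broadcast channel with signal-to-noise ratios $\gamma_k>0$. For any $\kappa$ and any delay, $(D_1,\ldots,D_K)$ is achievable if and only if
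\begin{equation}\label{eq:gbc}
D_k\ge\sigma_k^2(1+\gamma_k)^{-\kappa}\quad\text{for all }k.
\end{equation}
\end{prop}

The proof is in Appendix~\ref{app:gauss}. The case $L=2$, $\alpha=0$ of part (a) is the result of \cite{Pradhan}. Part (b) requires no relation between the ordering of the channels and that of the side information. Without feedforward, the bounds (\ref{eq:gbc}) cannot in general be met together, even for two receivers with no side information \cite{RFZ}.

\section{Concluding Remarks}

A decoder that has seen a source block can recompute everything the encoder derived from it. Information about that block can therefore be superimposed on information about later blocks without disturbing this decoder. This has allowed us to determine the multiple description region with feedforward, for any number of descriptions, under symmetric constraints and for the Hamming and quadratic Gaussian problems. We have not determined the region for arbitrary asymmetric constraints. Proposition~\ref{prop:gap} shows that it can be smaller than the cut-set region, and we do not know whether Proposition~\ref{prop:two} is tight in general.

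\appendices

\section{Proof of Lemma \ref{lem:cut} and of the Converses for Propositions \ref{prop:red}--\ref{prop:two}}\label{app:conv}

\emph{Lemma \ref{lem:cut}.} In both basic models, $H(X_i|X_0,\ldots,X_{i-1})=H(X_i|C_i)$. For $T\subseteq S$, the output $Z_{T,i}$ is a function of $(M_S,X^{i-1})$. Hence
\begin{align*}
n(R_S+L\epsilon)&\ge I(M_S;X^n|X_0)\\
&=\sum_{i=1}^n\big[H(X_i|C_i)-H(X_i|M_S,X_0,\ldots,X_{i-1})\big]\\
&\ge\sum_{i=1}^nI\big(X_i;(Z_{T,i})_{T\subseteq S}\,\big|\,C_i\big).
\end{align*}
The law of $(C_i,X_i)$ does not depend on $i$, and conditional mutual information is convex in the test channel. The average of the $n$ test channels therefore satisfies (\ref{eq:cut}) to within $L\epsilon$. Let $\epsilon\to0$ along a sequence on which these averages converge.

\emph{Proposition \ref{prop:red}.} Let $R_1\le\cdots\le R_L$, and take a code with $n\ge1/\epsilon$. Concatenate the binary representations of $M_1,\ldots,M_L$. If $|S|=k$, the first $k$ of them occupy at most $n(R_S+2L\epsilon)$ bits. In the resulting embedded code, decoder $S$ can imitate decoder $[1,k]$, which has the same distortion constraint.

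\emph{Proposition \ref{prop:sym}.} Apply Lemma~\ref{lem:cut} with $S=[1,k]$, and keep only the variables $Z_j=Z_{[1,j]}$ for $j\le k$.

\emph{Proposition \ref{prop:two}.} Take a test channel satisfying (\ref{eq:cut}). If a side decoder recovers a function of $X$, then $I(Z_1;Z_2|X)=0$. If the central decoder recovers $X$, then $Z_0=X$, and replacing $p(z_1,z_2|x)$ by $p(z_1|x)p(z_2|x)$ changes no quantity in (\ref{eq:cut}). In both cases we may thus assume $I(Z_1;Z_2|X)=0$. With $W$ constant, (\ref{eq:id}) gives $I(X;Z_1Z_2)+I(Z_1;Z_2)=I(X;Z_1)+I(X;Z_2)$. So (\ref{eq:cut}) implies (\ref{eq:two1})--(\ref{eq:two2}).\hfill\IEEEQED

\section{Proof of Proposition \ref{prop:gap}}\label{app:gap}

Take $Z_1$ uniform on $G$, $Z_2=Z_1+F$ and $Z_0=F$. Then $I(X;Z_1)=I(X;Z_2)=1$ and $I(X;Z_0Z_1Z_2)=2$, so (\ref{eq:cut}) holds.

Suppose that the tuple is achievable. We may take $\Delta=1$. We track the dependence between the descriptions over time, in the spirit of \cite{HW}. For a code with slack $\epsilon$, put $Q_i=(X^{i-1},Z_{1,1},\ldots,Z_{1,i-1})$. Let $T$ be uniform on $[1,n]$ and independent of the source, and set $Q=(T,Q_T)$, $X=X_T$ and $Z_j=Z_{j,T}$.

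The pair $(Z_{1,i},Q_i)$ is a function of $(M_1,X^{i-1})$, and $H(M_1)=\sum_iI(X_i;M_1X^{i-1})$. This and the same expansion of $H(M_1M_2)$ give
\begin{equation}\label{eq:g1}
I(X;Z_1Q)\le1+\epsilon,\qquad I(X;Z_0Z_1Z_2)\le2+2\epsilon .
\end{equation}
All outputs of decoder 1 are functions of $X^n$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
H(X^n)=\sum_{i=1}^n\big[H(X_i|Q_i)+H(Z_{1,i}|X_iQ_i)\big],
\end{equation}
that is,
\begin{equation}\label{eq:g2}
I(X;Q)=H(Z_1|XQ).
\end{equation}
Identity (\ref{eq:chain}) also holds with every term conditioned on $M_2$. Thus
\[
\sum_{i=1}^nI(X_i;M_2Q_i)=H(M_2)+\sum_{i=1}^nH(Z_{1,i}|X_iQ_iM_2).
\]
Since $Z_{2,i}$ is a function of $(M_2,Q_i)$, we obtain
\begin{equation}\label{eq:g3}
I(X;Z_2Q)\le1+\epsilon+H(Z_1|XZ_2).
\end{equation}

Let $\mu$ be the conditional distribution of $(X,Z_0,Z_1,Z_2)$ given $Q$. It is a random point of a fixed compact simplex, so its law converges weakly along some sequence $\epsilon\to0$. Entropies conditioned on $Q$ are expectations of continuous functions of $\mu$. The other entropies and the distortions are continuous functions of $\E[\mu]$. In the limit, with $\mu$ in the role of $Q$, we get random variables that satisfy (\ref{eq:g1}), (\ref{eq:g2}) and (\ref{eq:g3}) with $\epsilon=0$ and have zero distortions. We show that no such variables exist.

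Almost surely, $Z_0=F$ and $G$ contains both $Z_1$ and $Z_2-Z_0$. Given $(Z_0,Z_1,Z_2)$, the symbol $X$ is determined if these two elements differ, and has at most three values if they coincide. By (\ref{eq:g1}), $H(X|Z_0Z_1Z_2)\ge\log12-2=\log3$. Hence $Z_2=Z_1+F$ almost surely, and $H(Z_1|XZ_2)=0$.

Now (\ref{eq:g1}) and (\ref{eq:g3}) give $H(X|Z_lQ)\ge\log6$ for $l=1,2$. Each value of $Z_l$ is compatible with exactly six values of $X$, three for each value of $F$. So $X$ is uniform on these six values given $(Z_l,Q)$, and in particular $F$ is a fair bit given $(Z_l,Q)$. Let $\beta_u=\Pr[Z_1=u|Q]$. The case $l=1$ yields
\[
\Pr[Z_2=u,F=0|Q]=\beta_u/2,\qquad\Pr[Z_2=u,F=1|Q]=\beta_{u-1}/2 .
\]
The case $l=2$ says that these two probabilities are equal, so $\beta_u=1/4$ for all $u\in\mathbb Z_4$. Given $Q$, the pair $(X,Z_1)$ is thus uniform on the 24 values with $Z_1\in G$. It follows that $I(X;Q)=0$ and $H(Z_1|XQ)=1$, which contradicts (\ref{eq:g2}).\hfill\IEEEQED

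\section{Proof of Converse for Proposition \ref{prop:bc}}\label{app:bc}

Write $\bar V_k=(V_1,\ldots,V_k)$ and $\bar Y_k=(Y_1,\ldots,Y_k)$. Define
\[
U_{ki}=\big(\bar V_k^m,\ X^{i-1},\ (\bar Y_{kr})_{r\ne i}\big).
\]
Then $U_{ki}$ determines $U_{1i},\ldots,U_{k-1,i}$, the chain $U_{Ki}-X_i-\bar Y_{Ki}$ is Markov, and $Z_{ki}$ is a function of $(U_{ki},Y_{ki})$. Let $A$ have the time-averaged input distribution. Since the channel is memoryless and degraded,
\begin{align*}
mI(A;V_k)&\ge I(A^m;\bar V_k^m)\ge I(X^n;\bar V_k^m|\bar Y_k^n)\\
&=\sum_{i=1}^nI(X_i;U_{ki}|\bar Y_{ki})=\sum_{i=1}^nI(X_i;U_{ki}|Y_{ki}).
\end{align*}
The first equality uses the independence of the source across time, and the second uses the degradedness of the side information. Take $T$ uniform on $[1,n]$ and put $U_k=(T,U_{kT})$. This gives (\ref{eq:bc}) with $\kappa+\epsilon$ and $D_k+\epsilon$. Finally, replace all the $U_k$ by an erasure symbol on an independent event of probability $\epsilon/(\kappa+\epsilon)$. The rate conditions then hold with $\kappa$, and the distortions grow by $O(\epsilon)$.\hfill\IEEEQED

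\section{Proof of Proposition \ref{prop:ham}}\label{app:ham}

Necessity follows from Lemma~\ref{lem:cut}. For sufficiency, let $\rho_1<\cdots<\rho_J$ be the distinct values of $R_S$. By Lemma~\ref{lem:ctx} and Proposition~\ref{prop:red}, it is enough to find a test channel with
\begin{equation}\label{eq:goal}
I(X;Z_1\cdots Z_j|C)\le\rho_j,\qquad\Pr[X\ne Z_j]=D(\rho_j)\quad\text{for all }j.
\end{equation}

First consider a single distribution $p$ on $\mathcal X$. It is successively refinable under Hamming distortion \cite{EC}, and we recall the construction in order to use it with many levels. For $0\le\lambda<\max_xp(x)$, put $p_\lambda(x)=\max\{p(x)-\lambda,0\}$ and $s_\lambda=\sum_xp_\lambda(x)$. By Erokhin's formula \cite{Erokhin}, every point of the rate-distortion curve with positive rate is attained, for some $\lambda$, by a reconstruction $Z_\lambda\sim p_\lambda/s_\lambda$ with backward channel
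\begin{equation}\label{eq:back}
p(x|z)=p(x)-p_\lambda(x)+s_\lambda1(x=z).
\end{equation}
The point of rate zero is attained by a constant. For $\lambda>\lambda'$, generate $Z_{\lambda'}$ from $Z_\lambda$ by the kernel
\[
p(z'|z)=\big[p_{\lambda'}(z')-p_\lambda(z')+s_\lambda1(z'=z)\big]/s_{\lambda'} .
\]
This kernel maps $p_\lambda/s_\lambda$ to $p_{\lambda'}/s_{\lambda'}$. Followed by (\ref{eq:back}) for $\lambda'$, it gives (\ref{eq:back}) for $\lambda$. Hence optimal reconstructions at any nondecreasing sequence of rates can be coupled so that $Z_1-\cdots-Z_J-X$ is a Markov chain. This proves (\ref{eq:goal}) for i.i.d.\ sources.

For a Markov source, let $D_a(\cdot)$ be the distortion-rate function of $p_{X|C}(\cdot|a)$, which is convex, continuous and nonincreasing. Then $D(\rho)$ is the minimum of $\Phi(r)=\sum_a\pi(a)D_a(r_a)$ over vectors $r\ge0$ with $\sum_a\pi(a)r_a=\rho$. We claim that, if $r$ is optimal for $\rho$ and $\rho'>\rho$, then some $r'\ge r$ is optimal for $\rho'$.

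Choose an optimal $r'$ that minimizes $\sum_a\pi(a)|r_a-r'_a|$, and suppose that $r'_a<r_a$ for some $a$. Then $r'_b>r_b$ for some $b$. For small $\eta>0$, let $h$ have entries $\eta/\pi(a)$ at $a$, $-\eta/\pi(b)$ at $b$, and zero elsewhere. The vectors $r-h$ and $r'+h$ are feasible for $\rho$ and $\rho'$, and convexity gives $\Phi(r-h)+\Phi(r'+h)\le\Phi(r)+\Phi(r')$. So $r'+h$ is optimal and closer to $r$, a contradiction.

We may therefore choose optimal allocations for $\rho_1,\ldots,\rho_J$ that are nondecreasing in every coordinate. Using the Markov coupling above separately for each value of $C$ gives (\ref{eq:goal}).\hfill\IEEEQED

\section{Proof of Proposition \ref{prop:gauss}}\label{app:gauss}

(a) The Gaussian distribution maximizes differential entropy for a given second moment. Together with Jensen's inequality, this gives
\[
n(R_S+L\epsilon)\ge\sum_{i=1}^n\big[h(\Xi_i)-h(X_i|M_S,X_0,\ldots,X_{i-1})\big]\ge\frac n2\log\frac{\sigma^2}{D_S+\epsilon},
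\]
so (\ref{eq:gm}) is necessary. Conversely, an i.i.d.\ Gaussian source is successively refinable \cite{EC}. Thus the innovations $\Xi_2,\ldots,\Xi_n$ have an embedded code whose distortions approach $\sigma^22^{-2R_S}$ for all $S$. Let $Z_{S,1}=0$, and for $i\ge2$ let $Z_{S,i}$ be $\alpha X_{i-1}$ plus the reconstruction of $\Xi_i$. This is an embedded code for $X^n$ with the same limiting distortions, and Proposition~\ref{prop:red} applies.

(b) In the same way, necessity follows from
\[
\frac m2\log(1+\gamma_k)\ge I(X^n;V_k^m|Y_k^n)\ge\frac n2\log\frac{\sigma_k^2}{D_k+\epsilon}.
\]
For sufficiency, define $\nu_k>0$ by $1+\sigma_k^2/\nu_k=(1+\gamma_k)^\kappa$, and number the receivers so that $\nu_1\ge\cdots\ge\nu_K$. Take Gaussian noises $\Theta_k$ of variance $\nu_k$, independent of the sources, such that $\Theta_k$ is $\Theta_{k+1}$ plus an independent increment. The best linear estimate of $X$ from $(X+\Theta_k,Y_k)$ has mean squared error $\sigma_k^2\nu_k/(\sigma_k^2+\nu_k)$, which is the right side of (\ref{eq:gbc}).

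It remains to pass to finite alphabets. Let $X'$ and $Y'_k$ be finite quantizations of $X$ and $Y_k$, and let $U_k$ be a finite quantization of $X'+\Theta_k$. Refine them so that all quantization errors vanish in mean square. Write $\E[X|Y_k]=\beta_kY_k$. By data processing and the maximum entropy bound,
\[
I(X';U^k|Y'_k)\le I(X';X'+\Theta_k|Y'_k)\le\frac12\log\Big(1+\frac{\E[(X'-\beta_kY'_k)^2]}{\nu_k}\Big).
\]
The right side tends to $\frac\kappa2\log(1+\gamma_k)$. The error of the linear estimate, evaluated at $(U_k,Y'_k)$, tends to the right side of (\ref{eq:gbc}). By quantizing a Gaussian input and the channel outputs, we also obtain finite channels, with input power strictly below the limit, whose mutual informations approach $\frac12\log(1+\gamma_k)$ for all $k$ \cite[Sec.~3.4]{EK}.

Apply the scheme of Proposition~\ref{prop:bc} to these finite variables, with $j_k=k$, a bandwidth ratio slightly above $\kappa$, and
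\[
d_k(x',y',z)=\E[(X-z)^2\,|\,X'=x',Y'_k=y'].
\]
Any channel codeword that violates the power limit is replaced by zeros. This affects the transmission with vanishing probability. The code sees the sources only through their quantized values, so its expected $d_k$-distortion equals its mean squared error. Hence (\ref{eq:gbc}) is achievable.\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{EC} W.~H.~R. Equitz and T.~M. Cover, ``Successive refinement of information,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~2, 1991.
\bibitem{Rimoldi} B.~Rimoldi, ``Successive refinement of information: Characterization of the achievable rates,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~1, 1994.
\bibitem{EGC} A.~El Gamal and T.~M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, 1982.
\bibitem{ZB} Z.~Zhang and T.~Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~4, 1987.
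\bibitem{Ozarow} L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol.~59, no.~10, 1980.
\bibitem{TMD} C.~Tian, S.~Mohajer, and S.~N. Diggavi, ``Approximating the Gaussian multiple description rate region under symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.
\bibitem{SSC} L.~Song, S.~Shao, and J.~Chen, ``A lower bound on the sum rate of multiple description coding with symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, 2014.
\bibitem{BZ} T.~Berger and Z.~Zhang, ``Minimum breakdown degradation in binary source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~6, 1983.
\bibitem{WM} T.~Weissman and N.~Merhav, ``On competitive prediction and its relation to rate-distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~12, 2003.
\bibitem{MW} E.~Martinian and G.~W. Wornell, ``Source coding with fixed lag side information,'' in \emph{Proc. 42nd Allerton Conf.}, 2004, arXiv:cs/0410008.
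\bibitem{Pradhan} S.~S. Pradhan, ``On the role of feedforward in Gaussian sources: Point-to-point source coding and multiple description source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~1, 2007.
\bibitem{VP} R.~Venkataramanan and S.~S. Pradhan, ``Achievable rates for multiple descriptions with feed-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{OEZ} J.~{\O}stergaard, U.~Erez, and R.~Zamir, ``Incremental refinements and multiple descriptions with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, 2022.
\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{PET} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby, and M.~Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.
\bibitem{MS} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, 2004.
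\bibitem{EKT} F.~Etezadi, A.~Khisti, and M.~Trott, ``Zero-delay sequential transmission of Markov sources over burst erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{SP} O.~Simeone and H.~H. Permuter, ``Source coding when the side information may be delayed,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013, arXiv:1109.1293.
\bibitem{WvdM} F.~M.~J. Willems and E.~C. van der Meulen, ``The discrete memoryless multiple-access channel with cribbing encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, 1985.
\bibitem{RFZ} Z.~Reznic, M.~Feder, and R.~Zamir, ``Distortion bounds for broadcasting with bandwidth expansion,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~8, 2006.
\bibitem{NTG} J.~Nayak, E.~Tuncel, and D.~G\"und\"uz, ``Wyner--Ziv coding over broadcast channels: Digital schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, 2010.
\bibitem{Tuncel} E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
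\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{Erokhin} V.~Erokhin, ``$\varepsilon$-entropy of a discrete random variable,'' \emph{Theory Probab. Appl.}, vol.~3, no.~1, 1958.
\end{thebibliography}

\end{document}
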